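# Sharp bounds for equations and inverse automorphisms in free groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $H$ be a subgroup of a free group with a basis of $r$ words of length at most $L$. We show that an element satisfying a nontrivial equation over $H$ satisfies one of degree at most $(2r+1)L^{2r}$, and that the exponent $2r$ is optimal for every $r\ge2$. The previous upper bound on the exponent was exponential in $r$. The proof rests on a noncommutative analogue of the Cramer–Hadamard bound. The same inequality determines the worst-case length of the inverse of an automorphism of $F_m$, answering two questions of Ladra, Silva and Ventura. It also shows that the optimal constant in the Handel–Mosher theorem on stretch factors is $2m-2$ for $m\ge3$.

## 1. Introduction

Let $F_n$ be free on $a_1,\dots,a_n$, and let $|w|$ denote reduced length. Let $H\le F_n$ have a basis $h_1,\dots,h_r$ with $|h_i|\le L$, and let $g\in F_n$. The *equations* for $g$ over $H$ form the normal subgroup
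$$\mathfrak I_g=\{w(x)\in H*\langle x\rangle: w(g)=1\}.$$
The *degree* of an equation is the number of letters $x^{\pm1}$ in its cyclic reduction. If $\mathfrak I_g\neq1$, let $d_{\min}$ be the least degree of a nontrivial equation.

### Previous results

**Equations.** Ascari [A2, Theorem 5.26] proved that
$$d_{\min}\le 2K_{r+1}L^{M_{r+1}},$$
where $K_m$ and $M_m$ depend only on $m$. He also gave examples in which $d_{\min}$ is at least of order $L^{(r-1)/2}$ [A2, §6.4]. The exponent $M_m$ comes, through [LSV], from the asymmetry theorem of Algom-Kfir and Bestvina [AB]. Their constant is $3\big((2^m-1)(2^{2m-1}-1)+1\big)$, which has order $8^m$.

**Inverse automorphisms.** For $\phi\in\mathrm{Aut}(F_m)$ put $|\phi|=\sum_i|\phi(a_i)|$. For $\Phi\in\mathrm{Out}(F_m)$ put $|\Phi|=\min_{\phi\in\Phi}|\phi|$. Ladra, Silva and Ventura [LSV] introduced
$$\alpha_m(t)=\max_{|\phi|\le t}|\phi^{-1}|,\qquad \beta_m(t)=\max_{|\Phi|\le t}|\Phi^{-1}|.$$
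They determined both growth rates for $m=2$. For $m\ge3$ they proved $\alpha_m(t)=\Omega(t^m)$, $\beta_m(t)=\Omega(t^{m-1})$ and $\beta_m(t)=O(t^{M_m})$. They asked for the exact growth rates, and whether $\alpha_m$ is polynomially bounded.

**Stretch factors.** Let $\lambda(\Phi)$ be the stretch factor of $\Phi$, and let $C_m$ be the supremum of $\log\lambda(\Phi^{-1})/\log\lambda(\Phi)$ over fully irreducible $\Phi\in\mathrm{Out}(F_m)$. Handel and Mosher [HM] proved that $C_m$ is finite, and [AB] bounds it by the constant above. Dowdall, Kapovich and Leininger [DKL] proved that $\limsup_m C_m=\infty$.

These are the best bounds I am aware of. We find the exact exponent in all three problems.

### New results

**Theorem 1.**

(a) For every $H$ as above and every $g\in F_n$, of any length, $\mathfrak I_g$ is normally generated by equations of degree at most $(2r+1)L^{2r}$. In particular, if $\mathfrak I_g\ne1$, then
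$$d_{\min}\le(2r+1)L^{2r}.$$

(b) For all $r\ge2$ and $L\ge64$ there are a subgroup $H\le F_r$, with a basis of $r$ words of length at most $L$, and an element $g$ of length $1$, such that $\mathfrak I_g\ne1$ and
$$d_{\min}\ge(L/32)^{2r}.$$

The restriction $r\geq 2$ is necessary, since $d_{\min}\le2$ when $r=1$ [A1].

The upper bound follows from a more general inequality. Let $\mathbb F$ be free on $x_1,\dots,x_m$, and let $|w|_j$ be the number of letters $x_j^{\pm1}$ in the reduced word $w\in\mathbb F$.

**Theorem 2.** Let $f:\mathbb F\to F_n$ be a homomorphism with $n_i=|f(x_i)|\ge1$. Put
$$\Pi_j=\prod_{i\ne j}n_i^2,\qquad B_j=\Pi_j\Big(1+2n_j\sum_{i\ne j}\frac1{n_i}\Big).$$

(a) The kernel of $f$ is normally generated by elements $w$ with $|w|_j\le B_j$ for all $j$.

(b) If $f$ is an isomorphism, then $\sum_i|f^{-1}(a_i)|_j\le n_j\Pi_j$ for all $j$.

(c) If $f$ is an isomorphism, there is $z\in\mathbb F$ with $\sum_i|zf^{-1}(a_i)z^{-1}|_j\le B_j$ for all $j$.

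If all $n_i\le L$, then
$$n_j\Pi_j\le L^{2m-1},\qquad B_j\le(2m-1)L^{2m-2}.\tag{1}$$

**Theorem 3.** For every $m\ge3$,
$$\alpha_m(t)=\Theta(t^{2m-1}),\qquad \beta_m(t)=\Theta(t^{2m-2}),\qquad C_m=2m-2.$$

As a secondary result, Section 7 improves the running times of the algorithms in [A2].

**Method.** We use Stallings folds [S], postponing the rank-reducing ones as in [A1]. The idea of controlling an inverse by a potential function comes from [AB]. Our potential is a Kirchhoff-type sum over spanning subgraphs with one cycle. It does not increase under a fold, provided that every cycle passes through the base point. We force this condition along a whole folding sequence by marking one point on each generator and gluing the marked points together. This roughly doubles the rank, and the examples show that the resulting loss is unavoidable.

## 2. Two lemmas on folds

Graphs are finite and may have loops and multiple edges. A *cycle* is an embedded circle. For a set $Y$ of edges, $G-Y$ is obtained by deleting those edges and keeping all vertices. A bar denotes reversal of a path.

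A *fold* $G\to G'$ identifies two oriented edges $e_1,e_2$ that have a common initial vertex $v$ and **distinct** terminal vertices $v_1,v_2$. It is a homotopy equivalence. We call the resulting edge $e$, and identify every other edge with its image. If $Z$ is a set of these other edges, then:

- **(F1)** $G-Z\to G'-Z$ is a fold.
- **(F2)** $G'-Z-e$ is obtained from $G-Z-e_1-e_2$ by identifying $v_1$ with $v_2$.

A *length function* on a group is a function $\ell\ge0$ with $\ell(\gamma^{-1})=\ell(\gamma)$ and $\ell(\gamma\delta)\le\ell(\gamma)+\ell(\delta)$.

Let $(G,o)$ be a connected based graph, and let $\ell$ be a length function on $\pi_1(G,o)$. Call a set $Y$ of edges *admissible* if $G-Y$ is connected and has exactly one cycle. In that case let $\gamma_Y$ be a generator of the cyclic subgroup $\pi_1(G-Y,o)\le\pi_1(G,o)$. Define
$$E(G)=\sum_{Y\text{ admissible}}\ell(\gamma_Y).$$

**Lemma 4.** Let $G\to G'$ be a fold, and use it to transport $o$ and $\ell$ to $G'$. If every cycle of $G$ passes through $o$, then $E(G')\le E(G)$.

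*Proof.* We bound each term of $E(G')$ by one or two terms of $E(G)$, using no term twice. Let $Y'$ be admissible in $G'$.

If $e\notin Y'$, then by (F1) the same set is admissible in $G$ and contributes the same term.

Otherwise write $Y'=Z\sqcup\{e\}$. Put $Y_i=Z\cup\{e_i\}$ and $D=G-Z-e_1-e_2$. We use only the terms of $Y_1$ and $Y_2$. By (F2) there are two cases.

*Case 1: $D$ is connected.* Identifying $v_1$ with $v_2$ raises the rank by one, so $D$ is a tree. Hence both $Y_1$ and $Y_2$ are admissible. Let $p,p_1,p_2$ be the paths in $D$ from $o$ to $v,v_1,v_2$. We may take
$$\gamma_{Y_2}=p\,e_1\bar p_1,\qquad \gamma_{Y_1}=p\,e_2\bar p_2,\qquad \gamma_{Y'}=p_1\bar p_2.$$
The fold sends $\gamma_{Y_2}^{-1}\gamma_{Y_1}$ to $\gamma_{Y'}$. Therefore $\ell(\gamma_{Y'})\le\ell(\gamma_{Y_1})+\ell(\gamma_{Y_2})$.

*Case 2: $D$ has two components $D_1\ni v_1$ and $D_2\ni v_2$.* Then $G'-Y'$ is the one-point union of $D_1$ and $D_2$. So $D$ has exactly one cycle $C$, and $C$ maps homeomorphically onto the cycle of $G'-Y'$. By symmetry assume $v\in D_1$. Then $G-Y_1=D\cup e_2$ is connected with unique cycle $C$. By hypothesis $o\in C$. Thus both $\gamma_{Y_1}$ and $\gamma_{Y'}$ are represented by $C$ itself, with no connecting path, and $\ell(\gamma_{Y'})=\ell(\gamma_{Y_1})$. ∎

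A *cotree* of a connected graph $G$ is a set $X$ of edges such that $G-X$ is a tree.

**Lemma 5.** If $G\to G'$ is a fold and $X'$ is a cotree of $G'$, then some cotree of $G$ maps bijectively onto $X'$.

*Proof.* If $e\notin X'$, use (F1). If $X'=Z\sqcup\{e\}$, then by (F2) the graph $D=G-Z-e_1-e_2$ consists of two trees $D_1\ni v_1$ and $D_2\ni v_2$. Assume $v\in D_1$. Then $D\cup e_2$ is a tree, so $Z\cup\{e_1\}$ is the required cotree. ∎

## 3. Proof of Theorem 2

### Step 1: folding

Let $G_0$ be a wedge of $m$ circles at a vertex $c$. Subdivide the $j$-th circle, or *petal*, into $n_j$ edges spelling $f(x_j)$. Then $\pi_1(G_0,c)=\mathbb F$, and reading labels gives $f$.

Fold edges with equal labels for as long as possible, using only folds in the sense of Section 2:
$$G_0\to G_1\to\dots\to G_t.$$
In $G_t$, two distinct oriented edges with the same initial vertex and the same label also have the same terminal vertex. Call such edges *twins*. Identifying all twins gives a graph immersed in the standard rose, so its fundamental group injects into $F_n$ [S]. Consequently:

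$(*)$ $\ker f$ is normally generated by the conjugacy classes of the closed paths $e\,\overline{e'}$, where $e,e'$ are twins in $G_t$.

If $f$ is an isomorphism, there are no twins. Then $G_t$ is immersed in the standard rose and carries all of $F_n$, so it is the standard rose.

### Step 2: marking and gluing

Choose a cotree $X_t$ of $G_t$. Applying Lemma 5 backwards, choose cotrees $X_i$ of $G_i$ such that $X_i$ maps bijectively onto $X_{i+1}$.

Subdivide every edge of every $G_i$ at its midpoint. Each fold becomes two folds: the first identifies the initial halves of $e_1,e_2$, and the second identifies their terminal halves. We obtain folds
$$K_0\to K_1\to\dots\to K_{2t},$$
where $K_{2i}$ is the subdivision of $G_i$. Let $M_0$ be the set of midpoints of the edges in $X_0$, and let $M_0^+=M_0\cup\{c\}$. Let $M_i$ and $M_i^+$ be their images in $K_i$. These sets have two properties.

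1. *The map $M_0^+\to M_i^+$ is bijective.* It suffices to check this for $i=2t$. There, $M_0$ maps bijectively onto the midpoints of $X_t$, and $c$ does not map to a midpoint.

2. *Every cycle of $K_i$ meets $M_i$.* For even $i$, the space $K_i\setminus M_i$ is contractible, because $X_{i/2}$ is a cotree. For odd $i$, the two vertices identified by $K_i\to K_{i+1}$ are not midpoints. So this fold maps $K_i\setminus M_i$ into the contractible space $K_{i+1}\setminus M_{i+1}$. The fold is injective on fundamental groups, so $K_i\setminus M_i$ contains no cycle.

Let $K_i/M_i$ be the graph obtained by identifying the points of $M_i$ to a single base point. By property 1, no fold in the sequence identifies two marked vertices. Hence each induced map $K_i/M_i\to K_{i+1}/M_{i+1}$ is again a fold. By property 2, every cycle of $K_i/M_i$ passes through the base point. The same statements hold for $K_i/M_i^+$.

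Write $K=K_{2t}$, $M=M_{2t}$ and $M^+=M^+_{2t}$. For any length functions transported along these folds, Lemma 4 gives
$$E(K/M)\le E(K_0/M_0),\qquad E(K/M^+)\le E(K_0/M_0^+).\tag{2}$$

### Step 3: the initial values

The cotree $X_0$ contains exactly one edge of each petal. Its midpoint divides the $j$-th petal of $K_0$ into two *legs*, with $p_j\le q_j$ edges. Call them the short and long legs, breaking ties arbitrarily. Since $p_j+q_j=2n_j$,
$$p_j\le n_j,\qquad p_jq_j\le n_j^2.$$

For each $j$, assign the value $x_j$ to one edge of the long leg of petal $j$, oriented along the petal. Assign the value $1$ to all other edges. For an edge path $\gamma$, let $\theta(\gamma)\in\mathbb F$ be the product of the values along it. On $\pi_1(K_0,c)$, the map $\theta$ is our identification with $\mathbb F$. The same values define homomorphisms $\theta$ from $\pi_1(K_0/M_0)$ and $\pi_1(K_0/M_0^+)$ to $\mathbb F$, which we transport along the folds.

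The map $K_0\to K$ is a homotopy equivalence and is bijective on marked points. So every path in $K$ with ends in $M^+$ comes from a unique homotopy class of paths in $K_0$ with ends in $M_0^+$. This defines $\theta$, multiplicatively, on such paths in $K$. It agrees with the transported homomorphisms, because the folds commute with the gluing maps.

Fix $j$ and use the length function $\ell(\gamma)=|\theta(\gamma)|_j$.

The graph $K_0/M_0^+$ is a wedge of $2m$ circles, namely the legs. An admissible set consists of one edge from each leg but one. Its term is $1$ if the intact leg is the long leg of petal $j$, and $0$ otherwise. Thus
$$E(K_0/M_0^+)=p_j\prod_{i\ne j}p_iq_i\le n_j\Pi_j.\tag{3}$$

The graph $K_0/M_0$ consists of two vertices joined by the $2m$ legs. An admissible set consists of one edge from each leg but two. Its term is $1$ if the long leg of petal $j$ is intact, and $0$ otherwise. Summing over the other intact leg gives
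$$E(K_0/M_0)=\prod_{i\ne j}p_iq_i+p_j\sum_{i\ne j}(p_i+q_i)\prod_{h\ne i,j}p_hq_h\le B_j.\tag{4}$$

### Step 4: the final values

Call a nonconstant path in $K$ an *arc* if its ends lie in $M$, its interior avoids $M$, and it is embedded except that its ends may coincide. We count arcs up to reversal.

Distinct arcs give distinct cycles of $K/M$ through the base point. Every cycle of a connected graph extends to a connected spanning subgraph with no other cycle. So (2) and (4) give
$$\sum_{\gamma\text{ an arc}}|\theta(\gamma)|_j\le B_j.\tag{5}$$

**(a)** Let $e,e'$ be twins. The closed path $e\,\overline{e'}$ uses no edge of $K$ twice. It therefore contains a cycle, and so it meets $M$. Start it at a point of $M$ and cut it at every visit to $M$. Each piece is an arc, since a repeated interior vertex would give a cycle avoiding $M$. The pieces are edge-disjoint, hence distinct. By (5), the value $w$ of $\theta$ on this closed path satisfies $|w|_j\le B_j$ for all $j$. Since $w$ represents the conjugacy class of $e\,\overline{e'}$, part (a) follows from $(*)$.

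**(b)** Here $G_t$ is the standard rose, and $M$ consists of all its midpoints. Write the petal $a_i$ as a product $a_i'a_i''$ of two edges of $K$. Then $f^{-1}(a_i)=\theta(a_i')\theta(a_i'')$. The graph $K/M^+$ is a rose whose petals are these $2m$ edges, so
$$\sum_i|f^{-1}(a_i)|_j\le\sum_i\big(|\theta(a_i')|_j+|\theta(a_i'')|_j\big)=E(K/M^+).$$
Now apply (2) and (3).

**(c)** Put $\sigma=a_1''$ and $z=\theta(\sigma)$. Then
$$zf^{-1}(a_i)z^{-1}=\theta(\sigma a_i')\,\theta(a_i''\bar\sigma).$$
One of the $2m$ paths $\sigma a_i'$, $a_i''\bar\sigma$ is null-homotopic, and the others are distinct arcs. Now apply (5). ∎

## 4. The examples

We combine a chain of partial conjugations with a triangular chain of transvections. A triangular chain alone gives the exponent $m-1$ of [LSV]. The partial conjugations contribute another $m-1$.

**Lemma 6.** Suppose an automorphism sends $x_i\mapsto sx_it$, where $s$ and $t$ do not involve $x_i$, and fixes the other generators. When it is applied to a reduced word or a cyclically reduced cyclic word, no letter $x_i^{\pm1}$ cancels. In particular, each subword $(x_iyx_i)^{\pm1}$ with $y$ not involving $x_i$ becomes $(x_iy'x_i)^{\pm1}$, where $y'$ is the reduced form of $tys$.

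*Proof.* The word between two consecutive letters $x_i^{\pm1}$ of opposite signs is nontrivial. It is replaced by a conjugate of itself, so it remains nontrivial. ∎

Fix $m\ge3$ and $k\ge2$. Each automorphism below fixes the generators not displayed. Define
$$\rho_i:\ x_i\mapsto v_i^{-1}x_iv_i,\quad\text{where } v_i=(x_{i-1}x_{i-2})^k\qquad(3\le i\le m),$$
$$\rho_2:\ x_2\mapsto x_3^{-k}x_2x_3^k.$$
For $i\ne1$, let $i^+$ be the successor of $i$ in the list $3,4,\dots,m,2,1$, and define
$$\tau_i:\ x_i\mapsto x_i\,x_{i^+}^k.$$
Composing from right to left, put
$$\psi=(\tau_2\,\tau_m\tau_{m-1}\cdots\tau_3)(\rho_2\rho_3\cdots\rho_m),\qquad\phi=\psi^{-1}.$$

**Lemma 7.** We have $\phi(x_1)=x_1$, and $|\phi(x_i)|\le16k$ for all $i$.

*Proof.* Put $g_i=\rho_m^{-1}\cdots\rho_2^{-1}(x_i)$. Then
$$g_1=x_1,\qquad g_2=g_3^kx_2g_3^{-k},\qquad g_i=v_ix_iv_i^{-1}\quad(i\ge3).$$
Hence $|g_i^e|\le4k+|e|$ for $i\ge3$, and $|g_2^e|\le10k+|e|$.

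The inverse of $\tau_2\tau_m\cdots\tau_3$ fixes $x_1$ and sends $x_i$ to $x_ix_{i^+}^{-k}$ for $i\ne1$. Thus $\phi(x_1)=x_1$, and $\phi(x_i)=g_ig_{i^+}^{-k}$ for $i\ne1$. The latter has length at most $15k+1$. ∎

For a reduced word $w$, define:

- $T_i(w)$, the number of occurrences of $(x_ix_{i-1}x_i)^{\pm1}$ in $w$;
- $S_i(w)$, the number of occurrences of $x_i^{\pm2}$ in $w$.

Occurrences may overlap. For a conjugacy class, count occurrences per period in the bi-infinite repetition of a cyclically reduced representative. Note that $S_i$ is at most the number of letters $x_i^{\pm1}$.

**Lemma 8.** For both elements and conjugacy classes,
$$S_1(\psi w)\ \ge\ (k-1)^{2m-3}\,T_{m-1}(\rho_mw)\ \ge\ (k-1)^{2m-2}\,T_m(w).$$

*Proof.* Apply Lemma 6 to each factor of $\psi$.

For $i\ge3$, the map $\rho_i$ replaces the middle letter of $x_ix_{i-1}x_i$ by the reduced word $(x_{i-1}x_{i-2})^kx_{i-1}(x_{i-1}x_{i-2})^{-k}$. Hence
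$$T_{i-1}(\rho_iw)\ge(k-1)T_i(w).$$

The map $\rho_2$ replaces the middle letter of $x_2x_1x_2$ by $x_3^kx_1x_3^{-k}$. Hence
$$S_3(\rho_2w)\ge(k-1)T_2(w).$$

The map $\tau_i$ inserts $x_{i^+}^k$ between the two letters of $x_ix_i$. Hence
$$S_{i^+}(\tau_iw)\ge(k-1)S_i(w).$$

In each case distinct occurrences give disjoint inserted words, and inverse occurrences behave in the same way. Chaining the $2m-2$ inequalities proves the lemma. ∎

For equations, we need every nontrivial element of a kernel to be long. Let $\mathbb F'=\langle x_1,\dots,x_{m-1}\rangle$. Let $\pi:\mathbb F\to\mathbb F'$ fix $\mathbb F'$ and send $x_m$ to $x_{m-2}$.

**Proposition 9.** The kernel of $\pi\phi$ is nontrivial. The cyclic reduction of each of its nontrivial elements contains at least $(k-1)^{2m-2}$ letters $x_1^{\pm1}$.

*Proof.* The kernel is $\psi(\ker\pi)\ne1$. By Lemma 8, it suffices to show that for $1\neq w\in\ker\pi$, the conjugacy class of $w'=\rho_m(w)$ satisfies $T_{m-1}(w')\ge k-1$.

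Put $y=x_{m-1}x_{m-2}$. The element $w'$ is killed by $\pi\rho_m^{-1}$, which fixes $\mathbb F'$ and sends $x_m$ to $y^kx_{m-2}y^{-k}$. This map is injective on $\mathbb F'$ and on $\langle x_m\rangle$. So, up to conjugacy,
$$w'=x_m^{e_1}w_1\cdots x_m^{e_s}w_s,\qquad s\ge1,\quad e_l\ne0,\quad1\ne w_l\in\mathbb F',$$
and
$$\prod_{l=1}^s x_{m-2}^{e_l}\,(y^{-k}w_ly^k)=1.\tag{6}$$

Work in the basis $x_1,\dots,x_{m-2},y$ of $\mathbb F'$. Suppose no $w_l$ contains the subword $y^{\pm k}$. Then each $w_l$ is either a nonzero power of $y$, or has the form $y^auy^b$, where $|a|,|b|<k$ and $u$ begins and ends with letters other than $y^{\pm1}$. In both cases $y^{-k}w_ly^k$ reduces to a nonempty word that begins and ends with $y^{\pm1}$. There is then no further cancellation in (6), a contradiction.

So some $w_l$ contains $y^{\pm k}$. Substitute $y=x_{m-1}x_{m-2}$. By Lemma 6, the word $w_l$ in the original basis contains $\big((x_{m-1}x_{m-2})^{k-1}x_{m-1}\big)^{\pm1}$. Hence $T_{m-1}(w')\ge k-1$. ∎

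## 5. Proof of Theorem 1

**(a)** Assume $\mathfrak I_g\ne1$. We first shorten $g$, following the description of dependent elements by double cosets in [RV].

Let $\Gamma$ be the Stallings graph of $H$. It is a quotient of the wedge of circles spelling the $h_i$, so every vertex lies within distance $L/2$ of the base point. Write the reduced word $g$ as $pys$. Here $p$ is the longest prefix labelling a path that starts at the base point, and $s$ is the longest suffix of the remainder labelling a path that ends at the base point.

Suppose $y\ne1$. Attach a new path labelled $y$ from the end of the first path to the start of the second. By maximality, none of its edges folds with an edge of $\Gamma$. The only possible folds occur when the new path is closed and $y$ is not cyclically reduced, and they turn it into a loop on a stem. Thus $\langle H,g\rangle$ has rank $r+1$. Since finitely generated free groups are Hopfian, $\mathfrak I_g=1$, a contradiction.

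Hence $g=ps$. Replacing the two paths by shortest paths with the same ends gives $g=hg'h'$, with $h,h'\in H$ and $|g'|\le L$. The automorphism $x\mapsto hxh'$ of $H*\langle x\rangle$ carries $\mathfrak I_g$ onto $\mathfrak I_{g'}$, and it preserves degrees by Lemma 6. So we may assume $|g|\le L$.

If $g=1$, then $x$ normally generates $\mathfrak I_g$. Otherwise apply Theorem 2(a) to the $m=r+1$ words $g,h_1,\dots,h_r$. By (1), the normal generators have degree at most $B_1\le(2r+1)L^{2r}$.

**(b)** Take $m=r+1$ and $k=\lfloor L/16\rfloor$, so that $k-1\ge L/32$. Put $u_i=\pi\phi(x_i)\in\mathbb F'\cong F_r$. By Lemma 7, $|u_i|\le L$ and $u_1=x_1$.

Let $g=u_1$ and $H=\langle u_2,\dots,u_m\rangle$. By Proposition 9, every nontrivial relation among the $u_i$ involves $u_1$. Thus $u_2,\dots,u_m$ is a basis of $H$, and $\mathfrak I_g$ is identified with $\ker(\pi\phi)$. The same proposition gives $\mathfrak I_g\ne1$ and
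$$d_{\min}\ge(k-1)^{2r}\ge(L/32)^{2r}.\qquad∎$$

**Several variables.** Suppose $g_1,\dots,g_s$ are nontrivial and have length at most $L$, and put $m=r+s$. By Theorem 2(a), their ideal of equations over $H$ is normally generated in total degree at most $s(2m-1)L^{2m-2}$. For $m\ge3$ the exponent is optimal: take $g_i=u_i$ and $H=\langle u_{s+1},\dots,u_m\rangle$, with $u_i=\pi\phi(x_i)$ as above. This gives the sharp form of [A2, Theorem 7.3].

## 6. Proof of Theorem 3

Identify $\mathbb F$ with $F_m$.

### Lengths of inverses

Theorem 2(b),(c) and (1) give
$$\alpha_m(t)\le m\,t^{2m-1},\qquad\beta_m(t)\le m(2m-1)\,t^{2m-2}.\tag{7}$$

For the lower bounds, take $\phi$ and $\psi$ from Section 4, and put $z=x_mx_{m-1}$.

The conjugacy class of $z$ has $T_m=1$. By Lemma 8, the cyclic length of $\psi(z)$ is at least $(k-1)^{2m-2}$. This cyclic length is at most $|[\psi]|$, while $|\phi|\le16mk$. Hence
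$$\beta_m(16mk)\ge(k-1)^{2m-2}.$$

Next put $\tilde\phi(w)=z^k\phi(w)z^{-k}$. Then $|\tilde\phi|\le20mk$ and $\tilde\phi^{-1}(x_1)=\psi(z^{-k}x_1z^k)$. The reduced word $z^{-k}x_1z^k$ has $T_m\ge k-1$. By Lemma 8,
$$\alpha_m(20mk)\ge(k-1)^{2m-1}.$$
Both functions are nondecreasing, so the first two assertions follow.

### Stretch factors

For an automorphism $\xi$, put $\lambda(\xi)=\lim_{t\to\infty}|\xi^t|^{1/t}$. The limit exists by submultiplicativity, lies between $1$ and $|\xi|$, and does not depend on the basis. It depends only on the outer class: composing $\xi$ with conjugation by $w$ changes $\xi^t$ by conjugation by $w\,\xi(w)\cdots\xi^{t-1}(w)$.

An outer class is *fully irreducible* if no positive power preserves the conjugacy class of a proper nontrivial free factor. For such classes, $\lambda$ is the usual stretch factor [BH].

By (7),
$$\lambda(\xi^{-1})^t\le|[\xi^{-t}]|\le m(2m-1)|\xi^t|^{2m-2}.$$
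Taking $t$-th roots and letting $t\to\infty$ gives, for every automorphism,
$$\lambda(\xi^{-1})\le\lambda(\xi)^{2m-2}.\tag{8}$$
Thus $C_m\le2m-2$. The next lemma shows that examples close to equality are automatically fully irreducible.

**Lemma 10.** If $[\xi]$ is not fully irreducible, then $\lambda(\xi^{-1})\le\lambda(\xi)^{2m-3}$.

*Proof.* After passing to a power and changing the representative and the basis, we may assume $\xi(A)=A$, where $A=\langle x_1,\dots,x_s\rangle$ and $1\le s<m$.

Fix $t$, and put $u_i=\xi^t(x_i)$ and $\Lambda=|\xi^t|$. Let $Q$ be the matrix with entries $Q_{ji}=|\xi^{-t}(x_i)|_j$. Thus $Q_{ji}$ counts the letters $u_j^{\pm1}$ in the expression of $x_i$ in the basis $u_1,\dots,u_m$. Since $\xi(A)=A$, the matrix $Q$ is block triangular, with diagonal blocks of sizes $s$ and $m-s$.

Theorem 2(b), applied to $A$, bounds the entries of the first block by $\Lambda^{2s-1}$.

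For $j>s$, the count $Q_{ji}$ is unchanged if we replace $u_1,\dots,u_s$ by another basis of $A$, by the normal form in a free product. Apply Theorem 2(b) to the basis $x_1,\dots,x_s,u_{s+1},\dots,u_m$. This bounds the entries of the second block by $\Lambda^{2(m-s)-1}$.

So the spectral radius of $Q$ is at most $m\Lambda^{2m-3}$. For every $q\geq 1$, the sum of the entries of $Q^q$ is at least $|\xi^{-tq}|$. Therefore $\lambda(\xi^{-1})^t\le m|\xi^t|^{2m-3}$. Take $t$-th roots and let $t\to\infty$. ∎

Let $\eta$ be the automorphism $x_1\mapsto x_1x_2$ followed by the permutation $x_i\mapsto x_{m+1-i}$. By Lemma 6, it turns each occurrence of $x_1^{\pm2}$ into an occurrence of $(x_mx_{m-1}x_m)^{\pm1}$. So Lemma 8 gives
$$T_m(\eta\psi w)\ge(k-1)^{2m-2}\,T_m(w).$$

Put $\xi_k=(\eta\psi)^{-1}=\phi\eta^{-1}$. Iterating this inequality on the conjugacy class of $z$, and using Lemma 7, we get
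$$\lambda(\xi_k^{-1})\ge(k-1)^{2m-2},\qquad\lambda(\xi_k)\le|\xi_k|\le32mk.$$
For large $k$, Lemma 10 shows that $[\xi_k]$ is fully irreducible, and (8) shows that $\lambda(\xi_k)>1$. Finally,
$$\frac{\log\lambda(\xi_k^{-1})}{\log\lambda(\xi_k)}\ge\frac{(2m-2)\log(k-1)}{\log(32mk)}\longrightarrow2m-2.$$
Hence $C_m=2m-2$. ∎

## 7. Computing the degrees

Ascari computes $d_{\min}$ in time $O(nr^9L^3\log(nrL))$. He decides whether there is an equation of degree $d$ in time $O(nr^{15}L^3d^6)$ [A2, Theorems 5.24 and 5.23]. In these bounds $L$ also bounds $|g|$, and arithmetic has unit cost. In the same model, a smaller grammar improves both.

**Proposition 11.** Let $N=|g|+\sum_i|h_i|\le(r+1)L$. One can compute $d_{\min}$, or find that $\mathfrak I_g=1$, in time $O(N^3\log N)$. One can list all degrees at most $d$ of nontrivial equations in time $O(N^3d^2)$.

*Proof.* If $g=1$, all positive degrees occur. Otherwise let $G_0$ be the wedge of circles spelling $g,h_1,\dots,h_r$. Give weight $1$ to both orientations of one edge of the petal $g$, and weight $0$ to all other edges.

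For oriented edges $e,f$, say that a nonempty path $p$ has *type* $(e,f)$ if it starts with $e$, the concatenation $pf$ is a path without backtracking, and the label of $p$ is trivial in $F_n$. The paths of type $(e,e)$, as $e$ varies, represent exactly the conjugacy classes of nontrivial equations. The weight of such a path is the degree of the equation.

Take the oriented edges as terminals, and use the following rules, where $b,e,f$ range over oriented edges:

- $S\to W_{ee}$;
- $W_{ef}\to W_{eb}W_{bf}$;
- $W_{ef}\to V_{eb}\,b$, if $bf$ is a path without backtracking and $e,b$ have inverse labels;
- $V_{ef}\to e$, if $ef$ is a path without backtracking;
- $V_{ef}\to e\,W_{bf}$, if $eb$ is a path without backtracking.

A nonempty freely trivial word is either a concatenation of two such words, or has the form $awa^{-1}$ with $a$ a letter and $w$ freely trivial and possibly empty. By induction, $W_{ef}$ derives exactly the paths of type $(e,f)$. The grammar has size $O(N^3)$.

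For a grammar of size $P$, the least weight of a derived word can be found in time $O(P\log P)$. The nonterminals that derive some word can be found in time $O(P)$ [A2, Propositions 5.5 and 5.2]. This gives the first claim.

For the second, index each nonterminal by a weight in $\{0,\dots,d\}$ and require the weights in each rule to add up. The resulting grammar has size $O(N^3d^2)$. Its symbol $S$ with index $i$ derives a word exactly when degree $i$ occurs. ∎

## References

Numbering in [A2] refers to the arXiv version.

- **[A1]** D. Ascari, *Ideals of equations for elements in a free group and Stallings folding*, arXiv:2207.04759.
- **[A2]** D. Ascari, *Ideals of equations for elements in a free group and context-free languages*, arXiv:2211.10276.
- **[AB]** Y. Algom-Kfir and M. Bestvina, *Asymmetry of Outer space*, Geom. Dedicata 156 (2012), 81–92.
- **[BH]** M. Bestvina and M. Handel, *Train tracks and automorphisms of free groups*, Ann. of Math. 135 (1992), 1–51.
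- **[DKL]** S. Dowdall, I. Kapovich and C. J. Leininger, *Unbounded asymmetry of stretch factors*, C. R. Math. Acad. Sci. Paris 352 (2014), 885–887.
- **[HM]** M. Handel and L. Mosher, *The expansion factors of an outer automorphism and its inverse*, Trans. Amer. Math. Soc. 359 (2007), 3185–3208.
- **[LSV]** M. Ladra, P. V. Silva and E. Ventura, *Bounding the gap between a free group (outer) automorphism and its inverse*, arXiv:1212.6749.
- **[RV]** A. Rosenmann and E. Ventura, *Dependence over subgroups of free groups*, arXiv:2107.03154.
- **[S]** J. R. Stallings, *Topology of finite graphs*, Invent. Math. 71 (1983), 551–565.
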